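\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1.} \emph{#2}\ }
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{A short proof that graphs with only real flow roots\\ are duals of chordal plane graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhang and Dong, building on work of Kung and Royle and of Dong, proved that a connected bridgeless graph has only real flow roots if and only if it is the dual of a chordal plane graph. We give a short direct proof that uses none of these results. It rests on one elementary inequality: if a monic integer polynomial has only real roots $\rho_i$, then $\sum_i(\rho_i-a)(\rho_i-a-1)\ge0$ for every integer $a$. The same proof works if the roots are only assumed to lie within distance $1/2$ of the real axis.
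\end{abstract}

\section{Introduction}

Graphs are finite and may have loops and parallel edges. The \emph{flow roots} of a graph $G$ are the roots of its flow polynomial $F(G)=F(G,\lambda)$. A graph is \emph{chordal} if it is loopless and every cycle of length at least four has a chord, that is, an edge joining two nonconsecutive vertices of the cycle.\footnote{As in \cite{KR}, a chordal graph may have parallel edges. Theorem~\ref{main} needs this convention: a triangle has flow polynomial $\lambda-1$, and its dual consists of three parallel edges. If $G$ has no $2$-edge-cut, the chordal graph in (d) is automatically simple.}

\begin{theorem}[Zhang and Dong \cite{ZD}]\label{main}
For a connected bridgeless graph $G$, the following are equivalent:
\begin{itemize}
\item[(a)] all flow roots of $G$ are real;
\item[(b)] all flow roots of $G$ are integers;
\item[(c)] all flow roots of $G$ lie in $\{1,2,3\}$;
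\item[(d)] $G$ is the dual of a chordal plane graph.
\end{itemize}
\end{theorem}

\paragraph{Previous work.}
The only earlier proof we know is spread over three papers. Suppose that $G$ has $n$ vertices and $m$ edges, and that $k$ vertices have degree greater than $3$.

Kung and Royle \cite{KR} proved (b)$\Leftrightarrow$(d), and also (a)$\Rightarrow$(d) for $3$-connected cubic graphs. Dong \cite{Dong} proved (a)$\Rightarrow$(d) when there is no flow root in $(1,2)$. He also showed that a $3$-edge-connected graph with $n\ge3$, real flow roots and no nontrivial $3$-edge-cut satisfies
\begin{equation}\label{old}
n\ge 2k+1\qquad\text{and}\qquad m\ge 2n+2k-3+\frac{4(k-1)^2}{n-2k}.
\end{equation}
Zhang and Dong \cite{ZD} proved the opposing bound $m\le 2n-1$, with its equality case, for nonseparable $3$-edge-connected graphs with real flow roots. They used the AM--GM inequality, the absence of flow roots below $1$, and the simplicity of the root $1$. Comparing the two bounds in a minimal counterexample, with cases according to $n$ and $k$, they obtained (a)$\Rightarrow$(b). The theorem of Kung and Royle, which has its own induction and its own coefficient inequalities, then gives (d).

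\paragraph{What is new.}
We prove (a)$\Rightarrow$(d) directly, by a single induction, so the Kung--Royle theorem is a consequence and not an input. The key observation is that the only useful consequence of integer roots is the inequality in Lemma~\ref{roots}, and this inequality already holds for real roots. Applied twice, it gives two linear lower bounds on the number of $3$-edge-cuts, and these force a minimal counterexample to be $K_4$.

We do not need \eqref{old}, the bound $m\le2n-1$, Newton-type inequalities, zero-free intervals, the multiplicity of the root $1$, or the decomposition into blocks. The proof of (a)$\Rightarrow$(d) starts from the definition of $F$ and uses only elementary facts about plane graphs. It also gives a stronger statement, which appears to be new.

\begin{theorem}\label{strip}
Conditions (a)--(d) are also equivalent to:
\begin{itemize}
\item[(e)] every flow root $\rho$ of $G$ satisfies $|\Im\rho|\le 1/2$.
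\end{itemize}
\end{theorem}

\paragraph{Borrowed ideas.}
The plan of reading the number of $3$-edge-cuts from the third coefficient of $F$ and then splitting along such a cut is due to Kung and Royle. For integer roots, the second bound in Lemma~\ref{cuts} is essentially their Lemma~4.2. The reductions in Steps 1--4 below are standard (see \cite{Jackson,KR}), and we include their proofs. The fact that a nonzero integer product has absolute value at least $1$ was brought to this problem by Zhang and Dong. Our way of using it is a simple instance of the auxiliary function method for traces of algebraic integers (see \cite{Smyth}).

\paragraph{Definitions.}
A \emph{cut} is the set of edges between the two sides of a partition of the vertex set into two nonempty parts. A \emph{$3$-cut} is a cut with three edges. A graph is \emph{$3$-edge-connected} if it has at least two vertices and every cut has at least three edges. With $c(\cdot)$ denoting the number of components, the flow polynomial is
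\begin{equation}\label{def}
F(G,\lambda)=\sum_{S\subseteq E(G)}(-1)^{|S|}\lambda^{\,m-|S|-n+c(G-S)}.
\end{equation}
By inclusion--exclusion, it counts the nowhere-zero flows with values in any abelian group of order $\lambda$. We use only the groups $\mathbb F_2^d$ with $d\ge2$, which suffice to prove polynomial identities. A flow is then an assignment of vectors to the edges whose sum at each vertex is zero, with loops counted twice. Its sum over any cut is also zero, so $F(G)=0$ if $G$ has a bridge.

Plane graphs are drawn on the sphere. The dual $H^*$ has the faces of $H$ as its vertices and has the same edge set as $H$; each edge joins the faces on its two sides. Roots are always listed with multiplicity.

\section{Real roots force many 3-cuts}

\begin{lemma}\label{roots}
Let $p$ be a monic integer polynomial whose roots $\rho_i$ are all real. Then, for every integer $a$,
\[
\sum_i(\rho_i-a)(\rho_i-a-1)\ge0 .
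\]
\end{lemma}

\begin{proof}
Roots equal to $a$ or $a+1$ contribute nothing, and dividing them out leaves a monic integer polynomial. So assume there are none. The product of the numbers $w_i=(\rho_i-a)(\rho_i-a-1)$ is then the nonzero integer $p(a)p(a+1)$. Since $w_i\ge-1/4$, we have $w_i\ge|w_i|-1\ge\log|w_i|$. Hence $\sum_i w_i\ge\log|p(a)p(a+1)|\ge0$.
\end{proof}

\begin{lemma}\label{cuts}
Let $G$ be a $3$-edge-connected graph with $n$ vertices, $m$ edges and only real flow roots. Then the number $t$ of $3$-cuts of $G$ satisfies
\[
t\ge n-1\qquad\text{and}\qquad t\ge 3n-m-2 .
\]
\end{lemma}

\begin{proof}
Put $r=m-n+1$. Consider the term of \eqref{def} indexed by $S$, and let $c=c(G-S)$. If $c=1$, which is the case whenever $|S|\le2$, the term has degree $r-|S|$. If $c\ge2$, then at least three edges of $S$ leave each component of $G-S$, so $|S|\ge 3c/2$. The degree is then at most $r-1-c/2\le r-2$. It equals $r-2$ exactly when $c=2$ and $|S|=3$, that is, when $S$ is a $3$-cut. Therefore
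\[
F(G,\lambda)=\lambda^r-m\lambda^{r-1}+\left(\binom m2-t\right)\lambda^{r-2}+\cdots,
\]
and the roots $\rho_1,\dots,\rho_r$ satisfy
\[
\sum_i\rho_i=m,\qquad \sum_i\rho_i^2=m^2-2\left(\binom m2-t\right)=m+2t .
\]
By \eqref{def} we have $F(G,1)=0$, so we may take $\rho_1=1$. Lemma~\ref{roots}, applied to $F(G,\lambda)/(\lambda-1)$ with $a=1$ and with $a=2$, gives
\begin{align*}
0&\le\sum_{i\ge2}(\rho_i-1)(\rho_i-2)=(m+2t)-3m+2r=2(t-n+1),\\
0&\le\sum_{i\ge2}(\rho_i-2)(\rho_i-3)=(m+2t)-5m+6r-2=2(t-3n+m+2).\qedhere
\end{align*}
\end{proof}

\section{Proof of Theorem~\ref{main}}

The implications (c)$\Rightarrow$(b)$\Rightarrow$(a) are trivial.

\subsection*{The classical direction, (d)$\Rightarrow$(c)}

Let $G=H^*$ with $H$ chordal. The vertices of a chordal graph can be ordered so that the earlier neighbours of each vertex are pairwise adjacent \cite{Dirac}. Let $d_v$ be the number of earlier neighbours of $v$. Colouring in this order shows that the chromatic polynomial of $H$ is $P(H,\lambda)=\prod_v(\lambda-d_v)$. Here $d_v\le3$, since $H$ contains no $K_5$. Exactly $c(H)$ of the $d_v$ are zero, since adding the vertices in this order never merges two components. Now (c) follows from Tutte's duality $P(H,\lambda)=\lambda^{c(H)}F(H^*,\lambda)$ \cite{Tutte}.

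\subsection*{The main direction, (a)$\Rightarrow$(d)}

Call a graph \emph{good} if it is the dual of a connected chordal plane graph. The self-dual graphs $K_1$ and $K_4$ are good. Suppose that some connected bridgeless graph with only real flow roots is not good, and choose such a graph $G$ with $n+m$ minimum. We use two remarks.

\begin{itemize}
\item[(i)] Every smaller connected graph $G'$ for which $F(G')$ divides $(\lambda-1)(\lambda-2)F(G)$ is good. Indeed, $F(G')$ is nonzero, so $G'$ is bridgeless, and its flow roots are real.
\item[(ii)] If $H$ is connected and both $H$ and $H^*$ are loopless, then a vertex of degree $2$ or $3$ in $H^*$ is a face of $H$ bounded by a cycle. Indeed, its boundary is a closed walk with two or three distinct edges, none of them a loop.
\end{itemize}

\step{1}{$G$ has no loop.}
If $e$ is a loop at $v$, then $F(G)=(\lambda-1)F(G-e)$. By (i), $G-e=H^*$ with $H$ connected and chordal. Drawing a pendant edge into the face $v$ of $H$ shows that $G$ is good, a contradiction.

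\step{2}{$G$ has no vertex of degree $2$.}
Otherwise $G$ arises from a smaller graph $G'$ by subdividing an edge $f$. A flow takes equal values on the two halves of $f$, so $F(G)=F(G')$. By (i), $G'=H^*$ with $H$ connected and chordal. Replacing $f$ in $H$ by two parallel edges that bound a new face shows that $G$ is good, a contradiction.

\step{3}{No vertex of degree $3$ is incident with two parallel edges.}
Suppose that the edges at $v$ are $e,f,g$, with $e$ parallel to $f$. A nowhere-zero flow on $G-e$ has the same value $x$ on $f$ and $g$. The nowhere-zero flows on $G$ are obtained, once each, by splitting the value on $f$ into $y$ on $e$ and $x+y$ on $f$, where $y\notin\{0,x\}$. Thus $F(G)=(\lambda-2)F(G-e)$.

By (i), $G-e=H^*$ with $H$ connected and chordal. By (ii), $f$ and $g$ are parallel in $H$. Subdividing $f$ in $H$ gives a plane graph with dual $G$. It is still chordal, because the two neighbours of the new vertex are joined by $g$. So $G$ is good, a contradiction.

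\step{4}{Every cut with at most three edges has a side consisting of one vertex.}
Suppose that $S$ is a cut with $|S|\le3$ whose sides $X_1,X_2$ both have at least two vertices. As $G$ is connected and bridgeless, $|S|\in\{2,3\}$. For $i=1,2$, form $G_i$ from $G$ by deleting the edges inside $X_{3-i}$ and merging $X_{3-i}$ into one vertex $v_i$. Each $G_i$ is connected, loopless and smaller than $G$.

A nowhere-zero flow on $G$ is the same as a pair of nowhere-zero flows on $G_1$ and $G_2$ that agree on $S$. The values on $S$ form a pair $(x,x)$ with $x\ne0$, or a triple $(x,y,x+y)$ with $x,y$ linearly independent. The number of such tuples is $q=\lambda-1$ or $q=(\lambda-1)(\lambda-2)$, respectively. The group $\mathrm{GL}_d(\mathbb F_2)$ permutes them transitively, so each occurs in exactly $F(G_i)/q$ nowhere-zero flows on $G_i$. Hence
\[
q\,F(G)=F(G_1)F(G_2).
\]

By (i), $G_i=H_i^*$ with $H_i$ connected and chordal. By (ii), the face $v_i$ of $H_i$ is bounded by a cycle with edge set $S$. Remove this open face from each of the two spheres. Glue the two remaining discs along their boundaries so that the two copies of each edge of $S$ coincide. This is possible because every permutation of the edges of a cycle of length $2$ or $3$ is induced by a symmetry of the cycle. The result is a connected loopless plane graph $H=H_1\cup H_2$ with dual $G$.

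The vertices common to $H_1$ and $H_2$ are pairwise adjacent in both. A cycle of $H$ whose vertices lie neither all in $H_1$ nor all in $H_2$ passes through two nonconsecutive common vertices, and so has a chord. Thus $H$ is chordal and $G$ is good, a contradiction.

\step{5}{$G=K_4$.}
Since $G$ is loopless and is not $K_1$, we have $n\ge2$. Since $G$ is bridgeless, Step 2 shows that all degrees are at least $3$. By Step 4, $G$ is $3$-edge-connected and each of its $t$ $3$-cuts consists of the edges at a vertex of degree $3$. So at least $t$ vertices have degree $3$, and in particular $t\le n$.

By the first bound in Lemma~\ref{cuts}, there is a vertex $v$ such that all other vertices have degree $3$. By Steps 1 and 3, $G$ is therefore simple, so $\deg v\le n-1$. The second bound in Lemma~\ref{cuts} now gives
\[
4n-4\ \le\ 2(3n-2-t)\ \le\ 2m\ =\ 3(n-1)+\deg v\ \le\ 4n-4 .
\]
Equality holds throughout, so $t=n$ and $\deg v=n-1$. But $t=n$ means that $v$ also has degree $3$. Hence $n=4$ and $G=K_4$.

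\medskip
Since $K_4$ is good, this contradiction proves Theorem~\ref{main}.\qed

\section{Roots near the real axis}

This section is not needed for Theorem~\ref{main}.

\begin{proof}[Proof of Theorem~\ref{strip}]
Clearly (a) implies (e). For (e)$\Rightarrow$(d), note that the reality of the roots was used above only through Lemma~\ref{roots} and remark (i). Remark (i) works equally well for roots in the strip $|\Im\rho|\le1/2$. So it suffices to extend Lemma~\ref{roots} to this strip.

If $|\Im z|\le1/2$ and $w=z(z-1)$, then
\[
|w|\le\frac{|z|^2+|z-1|^2}{2}=\Re w+\frac12+2(\Im z)^2\le\Re w+1 .
\]
Taking $z=\rho_i-a$ in the proof of Lemma~\ref{roots}, we get $\Re w_i\ge|w_i|-1\ge\log|w_i|$. The sum $\sum_iw_i$ is real because $p$ has real coefficients, so it is nonnegative as before.
\end{proof}

The constant $1/2$ cannot be replaced by $\sqrt3/2$, since the graph consisting of four parallel edges has flow polynomial $(\lambda-1)(\lambda^2-3\lambda+3)$. We do not know the best constant.

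Finally, we record the consequence for chromatic roots. Its real-rooted case is due to Zhang and Dong \cite{ZD}.

\begin{corollary}
If every chromatic root $\rho$ of a loopless planar graph $H$ satisfies $|\Im\rho|\le1/2$, then $H$ is chordal, and so all its chromatic roots lie in $\{0,1,2,3\}$.
\end{corollary}

\begin{proof}
The chromatic polynomial is multiplicative over components, so we may assume that $H$ is a connected plane graph. By Tutte's duality and Theorem~\ref{strip}, $H^*$ is also the dual of a chordal plane graph $H'$. The cycles of $H$ and of $H'$ have the same edge sets, namely the minimal cuts of $H^*$. These edge sets determine chordality: a cycle has a chord exactly when it is the symmetric difference of two shorter cycles that share exactly one edge. Hence $H$ is chordal. Its chromatic roots were computed in the proof of (d)$\Rightarrow$(c).
\end{proof}

\end{document}
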